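\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\Ocal{{\mathcal O}}
\def\BB{{\mathbf B}}
\def\PP{{\mathbf P}}
\def\pp{{\mathfrak p}}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\ol{\overline}
\def\dv{\dot v}
\def\dw{\dot w}
\def\dx{\dot x}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[The Lu--Yakimov partitions]
{A direct approach to the Lu--Yakimov partitions of the wonderful group compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in every characteristic, of the theorems of Lu and Yakimov on the stable pieces of a product of two reductive groups and of the wonderful compactification $\ol G$. The partition and the geometry of its pieces are read off from a fixed point of one order-preserving map on parabolic subgroups. The closure relations in $\ol G$ come from taking limits in the big cell.
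\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group of adjoint type over an algebraically closed field, with Borel subgroup $B$, and let $\ol G$ be its wonderful compactification \cite{DP,DS}. Brion \cite{Br} and Springer \cite{Sp1} described the closures of the $(B\times B)$-orbits in $\ol G$. Lusztig \cite{L} cut $\ol G$ into finitely many pieces stable under the diagonal copy of $G$, and He \cite{H1} determined their closures. Lu and Yakimov \cite{LY2} placed both partitions in one family, indexed by the isomorphisms between two subgraphs of the Dynkin graph. Their main results, \cite[Theorems 2.2 and 2.5]{LY2}, treat first a product $G_1\times G_2$ of reductive groups and then $\ol G$. They are Theorems \ref{main1} and \ref{main2} below.

The proof in \cite{LY2} starts from the classification of double cosets and their stabilizers in \cite{LY1}, and follows a sequence of auxiliary subgroups of $G_1\times G_2$. Springer \cite{Sp2} proved the decomposition in a different way, and He \cite{H2} studied it through minimal length elements in Coxeter groups. A self-contained treatment for one group, which also allows isogenies, is due to Pink, Wedhorn and Ziegler \cite{PWZ}. Their main step is a descent to a new datum on a Levi subgroup, and most of their statements are carried through that descent. For $\ol G$, both \cite{LY2} and \cite{HT} rely on Springer's results on $(B\times B)$-orbit closures, and \cite{LY2} adds several lemmas of He on the Bruhat order.

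In this paper we prove both theorems from the standard facts listed in the appendix. There are two simplifications. First, the group and the datum never change. Each point $g$ defines an order-preserving map $F_g$ on a set of parabolic subgroups. The equation $F_g(Q)=Q$, written in terms of roots, says at once that $g$ lies in one of the pieces. The largest solution $Q_g$ separates the pieces, and $g\mapsto Q_g$ is the fibration over a flag variety. No bijection between sequences of double cosets and Weyl group elements is needed, and no stabilizer is computed. Second, the closure relations in $\ol G$ are obtained from limits along one-parameter subgroups in a translate of the big cell. Springer's closure relations are not used; they come out as a special case.

Several ingredients are borrowed. Repeatedly projecting one parabolic subgroup into another is the idea of B\'edard \cite{Be} and Lusztig \cite{L}. The limit $Q_g$ is the analogue of the canonical parabolic of an Ekedahl--Oort stratum, and Koskivirta \cite{Ko} has a counterpart of Proposition \ref{smooth} in that setting. The one-group format is that of \cite{PWZ}; compare \cite{Sp2}. The tangent space computation in Proposition \ref{generate} is the one in \cite[Lemma 7.3]{St} and \cite[Proposition 2.5]{PWZ}. Testing closure relations on the normalizer of the torus, and the choice of a minimal element in Lemma \ref{lift}, follow \cite{LY2}. The local structure of $\ol G$ was applied to Bruhat cells in \cite{Br}.

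The results are stated in \S\ref{setup}. In \S\ref{one} we treat a single group, and \S\ref{two} translates the outcome to $G_1\times G_2$. The compactification is the subject of \S\ref{wond}.

\section{Notation and statements of results}\label{setup}

\subsection{Admissible quadruples}
All groups are defined over an algebraically closed field. For a connected reductive group $G$ we fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\Phi\supset\Phi^+\supset\Ga$ for the roots, positive roots and simple roots, $U^\al$ for the root subgroups, and $W$ for the Weyl group, with length $l$ and Bruhat order $\le$. A dot denotes a representative in the normalizer of $T$, and is omitted when the choice is irrelevant.

A subset $S\subset\Ga$ determines the parabolic subgroups $P_S=M_SU_S\supset B$ and $P_S^-=M_SU_S^-\supset B^-$, the center $Z_S$ of $M_S$, and the root system $\Phi_S$ and Weyl group $W_S$ of $M_S$. We put $W^S=\{w\in W\mid wS\subset\Phi^+\}$ and ${}^S\!W=(W^S)^{-1}$. Gothic letters denote Lie algebras. For two groups $G_1,G_2$ we add subscripts and put $\BB=B_1\times B_2$.

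\begin{definition}[\cite{LY2}]
A quadruple $\A=(A_1,A_2,a,K)$ is \emph{admissible} for $G_1\times G_2$ if $a\colon A_1\to A_2$ is an isomorphism between subgraphs of the two Dynkin graphs and
\[
K=\{(m_1,m_2)\in M_{A_1}\times M_{A_2}\mid\theta_a(m_1Z_1)=m_2Z_2\}.
\]
Here $Z_i\subset Z_{A_i}$ are closed subgroups, and $\theta_a\colon M_{A_1}/Z_1\to M_{A_2}/Z_2$ is an isomorphism carrying the image of $T_1$ to that of $T_2$, and the image of $U_1^\al$ to that of $U_2^{a\al}$ for $\al\in A_1$. We put $R_\A=K(U_{A_1}\times U_{A_2})$.
\end{definition}

\subsection{The partition of $G_1\times G_2$}
Let $\A=(A_1,A_2,a,K)$ and $\C=(C_1,C_2,c,L)$ be admissible, and let $Y_2=\{m\mid(e,m)\in L\}\subset Z_{C_2}$. For $v_1\in W_1^{C_1}$ and $v_2\in{}^{A_2}\!W_2$, let $D_2$ be the largest subset of $C_2$ on which $v_2^{-1}av_1c^{-1}$ is defined and which it preserves, and let $D_1=v_1c^{-1}D_2\subset A_1$. These sets are called $C_2(v_1,v_2)$ and $A_1(v_1,v_2)$ in \cite{LY2}. Put
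\[
[v_1,v_2]_{\A,\C}=R_\A\,(\dv_1,\dv_2M_{D_2})\,R_\C .
\]

\begin{theorem}\label{main1}
The sets $[v_1,v_2]_{\A,\C}$, for $(v_1,v_2)\in W_1^{C_1}\times{}^{A_2}\!W_2$, form a partition of $G_1\times G_2$ with the following properties.

{\rm(i)} Each $[v_1,v_2]_{\A,\C}$ is locally closed, smooth and irreducible. The quotient $[v_1,v_2]_{\A,\C}/R_\C$ is a fiber bundle over $M_{A_1}/(M_{A_1}\cap P_{D_1})$ with fiber $(M_{D_2}/Y_2)\times\mathbb A^d$, where
\[
d=\dim U_{D_1}-\dim(U_1\cap\Ad_{\dv_1}U_{C_1})+l(v_2).
\]

{\rm(ii)} $[v_1,v_2]_{\A,\C}=R_\A\BB(v_1,v_2)R_\C=R_\A\BB(v_1,v_2)\BB R_\C$.

{\rm(iii)} The closure of $[v_1,v_2]_{\A,\C}$ is the union of the pieces $[w_1,w_2]_{\A,\C}$ such that $xw_1y\le v_1$ and $a(x)w_2c(y)\le v_2$ for some $x\in W_{A_1}$ and $y\in W_{C_1}$.

{\rm(iv)} If $\tilde\A$ and $\tilde\C$ are admissible and differ from $\A$ and $\C$ only in their last entries, there are $t_2,s_2\in T_2$ with
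$[v_1,v_2]_{\tilde\A,\tilde\C}=(e,t_2)[v_1,v_2]_{\A,\C}(e,s_2)$ for all $v_1,v_2$.
\end{theorem}

\subsection{The partition of the wonderful compactification}
Let $G_1=G_2=G$ be semisimple of adjoint type. The $(G\times G)$-orbits in $\ol G$ are the sets $\Ocal_J=(G\times G)h_J$ for $J\subset\Ga$, where $h_J$ has stabilizer
\[
R_J^-=\{(m_1,m_2)\in M_J\times M_J\mid m_1Z_J=m_2Z_J\}\,(U_J^-\times U_J).
\]
The closed orbit is $\Ocal_\emptyset=G/B^-\times G/B$. Fix an admissible $\A$. For $v_1\in W^J$ and $v_2\in{}^{A_2}\!W$ put
\[
[J,v_1,v_2]_\A=R_\A\BB(v_1,v_2)h_J .
\]

\begin{theorem}\label{main2}
{\rm(i)} The sets $[J,v_1,v_2]_\A$ form a partition of $\ol G$ into locally closed, smooth, irreducible subsets. Let $D_2$ be the largest subset of $J$ preserved by $v_2^{-1}av_1$, and let $D_1=v_1D_2$. Then $[J,v_1,v_2]_\A$ is a fiber bundle over $M_{A_1}/(M_{A_1}\cap P_{D_1})$ with fiber $(M_{D_2}/Z_J)\times\mathbb A^d$, where $d=\dim U_{D_1}-l(v_1)+l(v_2)$.

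{\rm(ii)} For two pieces $[I,u_1,u_2]_\A$ and $[J,v_1,v_2]_\A$ the following are equivalent:
\begin{itemize}
\item[(a)] $[I,u_1,u_2]_\A$ meets $\ol{[J,v_1,v_2]_\A}$;
\item[(b)] $[I,u_1,u_2]_\A\subset\ol{[J,v_1,v_2]_\A}$;
\item[(c)] $I\subset J$ and $[\emptyset,u_1,u_2]_\A\subset\ol{[J,v_1,v_2]_\A}\cap\Ocal_\emptyset$;
\item[(d)] $I\subset J$, and $xu_1\ge v_1z$, $a(x)u_2\le v_2z$ for some $x\in W_{A_1}$, $z\in W_J$.
\end{itemize}
\end{theorem}

\begin{example}
For $R_\A=B\times B$ the pieces are the $(B\times B)$-orbits, and (d) is a simplified form of the order found in \cite{Sp1}. For the diagonal subgroup they are Lusztig's pieces, and (d) describes the order found in \cite{H1}.
\end{example}

\section{The stable pieces of a single group}\label{one}

\subsection{The setting}
In this section $G$ is any connected reductive group. Let $E\subset P_I\times P_{I'}$ be the group attached to an admissible quadruple for $G\times G$ with isomorphism $\delta\colon I\to I'$. It acts on $G$ by $(p,q)\cdot g=pgq^{-1}$. A prime denotes transport by $\delta$ of subsets of $I$, of roots in $\Phi_I$ and of elements of $W_I$.

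By definition, $E$ is the fiber product of two smooth surjective homomorphisms from $P_I$ and $P_{I'}$ to one reductive group, with kernels inside $B$. So the parabolic subgroups $Q\subset P_I$ correspond to the parabolic subgroups $Q'\subset P_{I'}$ with the same image, and the following are immediate.
\begin{itemize}
\item[(E1)] $(P_S)'=P_{S'}$ for $S\subset I$. If $(p,q)\in E$, then $(pQp^{-1})'=qQ'q^{-1}$, and $p\in BxB$ if and only if $q\in Bx'B$.
\item[(E2)] The projections of $E$ to $P_I$ and $P_{I'}$ are smooth and surjective. The group $E_S=E\cap(P_S\times P_{S'})$ is the inverse image of $P_S$ and also of $P_{S'}$, and likewise for Lie algebras. Thus $E/E_S\cong P_I/P_S$ is projective.
\item[(E3)] $E$ contains $U_I\times U_{I'}$, a representative of $(x,x')$ for each $x\in W_I$, and the graphs of isomorphisms $U^\pm\cap M_I\to U^\pm\cap M_{I'}$, $u\mapsto u'$, which carry $U^\al$ to $U^{\al'}$. Here $U^+=U$.
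\end{itemize}

Let $v\in W^{I'}$. The map $\tau=v\delta\colon\Phi_I\to\Phi$ is linear, injective, and preserves signs. Put
\[
I_0=I,\qquad I_{n+1}=\{\al\in I\mid\tau\al\in\Phi_{I_n}\}.
\]
Positive roots cannot cancel in a sum, so
\begin{equation}\label{chain}
\Phi_{I_{n+1}}=\{\al\in\Phi_I\mid\tau\al\in\Phi_{I_n}\}.
\end{equation}
The sets $I_n$ decrease to a limit $D=D(v)$. Then $\tau$ permutes $\Phi_D^+$, hence also $D$. Any $S\subset I$ with $\tau S=S$ lies in every $I_n$, so $D$ is the largest such subset. Put
\[
X_v=P_D\dv P_{D'},\qquad G^v=E\cdot X_v .
\]
Since $vD'=D$, the element $\dv$ conjugates $M_{D'}$ onto $M_D$, and
\begin{equation}\label{cell}
X_v=B\dv P_{D'}\cong(U\cap\Ad_{\dv}U^-)\times P_{D'}\cong\mathbb A^{l(v)}\times P_{D'} .
\end{equation}

\subsection{The parabolic subgroup attached to a point}
For a parabolic subgroup $Q$ of $G$, the group $\pr(Q)=(Q\cap P_{I'})U_{I'}$ is parabolic by (A1). For $g\in G$ define a map $F_g$ from the set of parabolic subgroups of $P_I$ to itself by
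\[
F_g(Q)'=\pr(g^{-1}Qg).
\]
It preserves inclusions. Hence the chain $P_I\supset F_g(P_I)\supset F_g^2(P_I)\supset\cdots$ stops at a subgroup $Q_g$ with $F_g(Q_g)=Q_g$. By (E1),
\begin{equation}\label{equiv}
Q_{pgq^{-1}}=pQ_gp^{-1}\qquad\text{for }(p,q)\in E .
\end{equation}

Let $S,S_1\subset I$, $v\in W$ and $g\in P_S\dv P_{S_1'}$. The map $\pr$ commutes with conjugation by $P_{I'}$. So $F_g(P_S)=P_{S_1}$ if and only if $\pr(\dv^{-1}P_S\dv)=P_{S_1'}$, and (A1) gives
\begin{equation}\label{key}
F_g(P_S)=P_{S_1}\iff
\{\beta\in\Phi_{I'}\mid v\beta\in\Phi^+\cup\Phi_S\}=\Phi_{I'}^+\cup\Phi_{S_1'} .
\end{equation}
For $v\in W^{I'}$, formulas \eqref{chain} and \eqref{key} show that
\begin{equation}\label{onX}
F_g(P_{I_n})=P_{I_{n+1}}\ \ (n\ge0),\quad\text{and so}\quad Q_g=P_D,\qquad\text{for all }g\in X_v .
\end{equation}

\begin{proposition}\label{partition}
The sets $G^v$, $v\in W^{I'}$, form a partition of $G$. An element of $E$ which maps some point of $X_v$ into $X_v$ lies in $E_{D(v)}$.
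\end{proposition}

\begin{proof}
Let $g\in G$. Moving $g$ in its orbit, we may assume by \eqref{equiv} that $Q_g=P_S$ with $S\subset I$. Choose $v\in W^{S'}$ with $g\in B\dv P_{S'}$. Since $F_g(P_S)=P_S$, the equality of sets in \eqref{key} holds with $S_1=S$. Intersecting each side with its negative gives
\[
\{\beta\in\Phi_{I'}\mid v\beta\in\Phi_S\}=\Phi_{S'} .
\]
Thus $v\Phi_{S'}=\Phi_S$ by counting, and $vS'=S$ because $v\in W^{S'}$. By the same two equalities, $v$ sends the remaining roots of $\Phi_{I'}^+$ into $\Phi^+$. Hence $v\in W^{I'}$, $S\subset D(v)$ and $g\in X_v$.

Now suppose that $(p,q)\in E$ maps a point of $X_v$ into $X_w$. By \eqref{equiv} and \eqref{onX}, $pP_{D(v)}p^{-1}=P_{D(w)}$. So $D(v)=D(w)=D$ and $(p,q)\in E_D$. Then $X_v$ meets $X_w$, and $v=w$ by \eqref{cell}, as $v,w\in W^{D'}$.
\end{proof}

\subsection{Other descriptions of the pieces}

\begin{proposition}\label{generate}
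We have $X_v=E_D\cdot M_D\dv=E_D\cdot BvB$, and $E_D\cdot T\dv$ is dense in $X_v$.
\end{proposition}

\begin{proof}
By (E2), every $E_D$-orbit in $X_v$ contains a point $uh$ with $u\in U_D$ and $h\in M_D\dv$. Suppose that $u\in U_{I_{n+1}}$, as is the case for large $n$. Write $u=u_1u_2$ with $u_1\in U_I$ and $u_2\in M_I$. Then $(u,u_2')\in E_D$, and
\[
(u,u_2')^{-1}\cdot uh=(hu_2'h^{-1})h .
\]
Here $hu_2'h^{-1}\in U_{I_n}$, by \eqref{chain} and because $M_D$ normalizes $U_{I_n}$. Repeating this, we reach $u\in U_I$. Then $(u,e)\in E_D$, so the orbit contains $h$. This proves the first equality.

Consider the action map $(E\cap(M_D\times M_{D'}))\times T\dv\to M_D\dv$. After right translation, the image of its differential at $(e,t\dv)$ contains $\mathfrak t$ and the image of $1-\vartheta_t$. Here $\vartheta_t$ is the operator $\xi\mapsto\Ad_{t\dv}\xi'$ on $\bigoplus_{\al\in\Phi_D}\mathfrak g_\al$, which sends $\mathfrak g_\al$ to $\mathfrak g_{\tau\al}$. Each $\tau$-orbit $O\subset\Phi_D$ contributes to $\det(1-\vartheta_t)$ a factor $1-c_O\prod_{\al\in O}\al(t)$, with $c_O$ constant. The roots in $O$ have one sign, so the product is a nontrivial character of $T$. Hence the differential is surjective for general $t$, and the map is dominant. By the first equality, $E_D\cdot T\dv$ is dense in $X_v$.

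The set $E_D\cdot\ol{BvB}$ is closed by (A4), so it contains $X_v$. Also $X_v\cap\ol{BvB}=BvB$, because $v$ is the shortest element of $vW_{D'}$. The second equality follows.
\end{proof}

\subsection{Closures and smoothness}

\begin{proposition}\label{closure}
Let $Z\subset G$ be closed and stable under $B\times B$. Then $E\cdot Z$ is closed, and for $v\in W^{I'}$ the following are equivalent:
\begin{itemize}
\item[(a)] $G^v$ meets $E\cdot Z$;
\item[(b)] $Z$ contains a representative of $xv(x')^{-1}$ for some $x\in W_I$;
\item[(c)] $G^v\subset E\cdot Z$.
\end{itemize}
In particular $\ol{G^v}=E\cdot\ol{BvB}$ is a union of pieces.
\end{proposition}

\begin{proof}
The set $E\cdot Z$ is closed by (A4). Assume (a). By Proposition \ref{generate}, $Z$ contains a point $pgq^{-1}$ with $g\in BvB$ and $(p,q)\in E$. Let $p\in BxB$ and $w=v(x')^{-1}$. Since $v\in W^{I'}$, we get $gq^{-1}\in BwB$ from (E1) and (A2). So $Z$ meets $\dx U\dw$, and (A3) gives (b).

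If (b) holds, then $T\dv\subset E\cdot Z$ by (E3), and (c) follows from the density in Proposition \ref{generate}. Clearly (c) implies (a).
\end{proof}

\begin{proposition}\label{smooth}
The piece $G^v$ is locally closed, and the action map
\[
\pi\colon E\times^{E_D}X_v\to G^v
\]
is an isomorphism. In particular $G^v$ is smooth and irreducible.
\end{proposition}

\begin{proof}
Let $\partial=\ol{BvB}\setminus BvB$. For $x\in W_I$ we have $l(xv(x')^{-1})\ge l(v(x')^{-1})-l(x)=l(v)$. So $G^v$ misses $E\cdot\partial$ by Proposition \ref{closure}, and $G^v=\ol{G^v}\setminus E\cdot\partial$ is locally closed. Moreover $\ol{X_v}=E_D\cdot\ol{BvB}=X_v\cup E_D\cdot\partial$. Hence $\pi$ is the restriction over $G^v$ of the proper map $E\times^{E_D}\ol{X_v}\to G$. It is bijective by Proposition \ref{partition}.

By (A5) it remains to show that $d\pi$ is injective. By equivariance, this means that for $g\in X_v$, any $(\xi,\eta)\in\Lie E$ which is tangent to $X_v$ at $g$ lies in $\Lie E_D$. By \eqref{cell}, the tangent space of $X_v$ at $g$ is $\pp_D+\Ad_g\pp_{D'}$ after right translation. So
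\[
\xi-\xi_0=\Ad_g(\eta-\eta_0)\qquad\text{with }\xi_0\in\pp_D,\ \eta_0\in\pp_{D'} .
\]
If $\xi\in\pp_{I_n}$, then (A1) and \eqref{onX} give
\[
\eta-\eta_0\in\pp_{I'}\cap\Ad_g^{-1}\pp_{I_n}\subset\pp_{I'_{n+1}} .
\]
Thus $\eta\in\pp_{I'_{n+1}}$, and $\xi\in\pp_{I_{n+1}}$ by (E2). Starting from $\xi\in\pp_{I_0}$ we obtain $\xi\in\pp_D$, as required.
\end{proof}

\section{The pieces of $G_1\times G_2$: proof of Theorem \ref{main1}}\label{two}

\subsection{Reduction to one group}
Apply \S\ref{one} to $G=G_1\times G_2$ with
\[
I=A_1\sqcup C_2,\qquad I'=C_1\sqcup A_2,\qquad \delta=a\text{ on }A_1,\quad\delta=c^{-1}\text{ on }C_2,
\]
\[
E=\{((r_1,s_2),(s_1,r_2))\mid(r_1,r_2)\in R_\A,\ (s_1,s_2)\in R_\C\}.
\]
The involution $\iota(g_1,g_2)=(g_1,g_2^{-1})$ turns the two-sided action of $R_\A\times R_\C$ into the action of $E$. The set $W^{I'}$ consists of the elements $v=(v_1,v_2^{-1})$ with $v_1\in W_1^{C_1}$ and $v_2\in{}^{A_2}\!W_2$. The map $\tau$ is $v_2^{-1}a$ on $A_1$ and $v_1c^{-1}$ on $C_2$, so $D=D_1\sqcup D_2$.

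By Proposition \ref{generate}, $\iota(G^v)=R_\A(M_{D_1}\dv_1,\dv_2M_{D_2})R_\C$. The factor $M_{D_1}$ can be moved into the second coordinate by $K$, because $aD_1=v_2D_2$. Hence
\[
\iota(G^v)=[v_1,v_2]_{\A,\C},
\]
and Proposition \ref{partition} gives the partition.

\subsection{Parts (ii) and (iii)}
Proposition \ref{generate} gives $[v_1,v_2]_{\A,\C}=R_\A\BB(v_1,v_2)\BB R_\C$. Now $\BB=((B_1\cap M_{C_1})\times\{e\})(\BB\cap R_\C)$, and $\dv_1$ conjugates $B_1\cap M_{C_1}$ into $B_1$. This proves (ii).

Proposition \ref{closure} reads as follows.
\begin{itemize}
\item[$(*)$] Let $Z\subset G_1\times G_2$ be closed, with $\BB Z\BB=Z$. A piece $[w_1,w_2]_{\A,\C}$ meets $R_\A ZR_\C$ if and only if it is contained in it, if and only if $Z$ contains a representative of $(xw_1y,\,a(x)w_2c(y))$ for some $x\in W_{A_1}$, $y\in W_{C_1}$.
\end{itemize}
For $Z=\ol{\BB(v_1,v_2)\BB}$ this is (iii).

\subsection{Part (i)}
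The first assertion is contained in Proposition \ref{smooth}. Put $\PP_\A=P_{D_1}\times P_{aD_1}$ and $\PP_\C=P_{c^{-1}D_2}\times P_{D_2}$, and let $X=\iota(X_v)=\PP_\A(\dv_1,\dv_2)\PP_\C$. Dividing the isomorphism of Proposition \ref{smooth} by $R_\C$ gives
\[
[v_1,v_2]_{\A,\C}/R_\C\;\cong\;R_\A\times^{R_\A\cap\PP_\A}\bigl(X/(R_\C\cap\PP_\C)\bigr).
\]
This is a bundle over $R_\A/(R_\A\cap\PP_\A)\cong M_{A_1}/(M_{A_1}\cap P_{D_1})$. It is Zariski locally trivial, since $U^-_{D_1}\cap M_{A_1}$ lifts to $R_\A$.

As in \eqref{cell}, $X\cong\mathbb A^{l(v_1)+l(v_2)}\times\PP_\C$, compatibly with the right action of $\PP_\C$. The projection $R_\C\cap\PP_\C\to P_{c^{-1}D_2}$ is smooth and surjective, with kernel $\{e\}\times Y_2U_{C_2}$. Therefore
\[
\PP_\C/(R_\C\cap\PP_\C)\cong P_{D_2}/Y_2U_{C_2}\cong(U_{D_2}\cap M_{C_2})\times M_{D_2}/Y_2 .
\]
So the fiber is $(M_{D_2}/Y_2)\times\mathbb A^d$ with
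\begin{equation}\label{dim}
d=l(v_1)+l(v_2)+|\Phi^+_{C_1}|-|\Phi^+_{D_1}| .
\end{equation}
This is the stated value, because $\dim(U_1\cap\Ad_{\dv_1}U_{C_1})=\dim U_{C_1}-l(v_1)$.

\subsection{Part (iv)}
The set $R_\A\BB$ consists of the pairs in $P_{A_1}\times P_{A_2}$ whose images in the flag varieties of $M_{A_1}$ and $M_{A_2}$ correspond under $\theta_a$. It therefore depends only on the isomorphism of adjoint groups induced by $\theta_a$. By (A6), changing $K$ composes this isomorphism with $\Ad_{t_2}$ for some $t_2\in T_2$. Hence $R_{\tilde\A}\BB=(e,t_2)R_\A\BB$. In the same way $\BB R_{\tilde\C}=\BB R_\C(e,s_2)$ for some $s_2\in T_2$. Now (iv) follows from (ii).\qed

\section{The pieces of $\ol G$ and their closures}\label{wond}

In this section $G$ is semisimple of adjoint type, and $\BB=B\times B$.

\subsection{The pieces in one orbit}
For $J\subset\Ga$ let $\omega=w_0w_{0,J}$, where $w_0$ and $w_{0,J}$ are the longest elements of $W$ and $W_J$. Then $\omega J\subset\Ga$, and $\dot\omega$ conjugates $U_J^-$ onto $U_{\omega J}$. So the stabilizer of $h_J^*=(\dot\omega,e)h_J$ is a group $R_\C$, with $(C_1,C_2,c)=(\omega J,J,\omega^{-1})$ and $Y_2=Z_J$. We have $W^J\omega^{-1}=W^{\omega J}$, and Theorem \ref{main1}(ii) gives
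\begin{equation}\label{transfer}
[J,v_1,v_2]_\A=[v_1\omega^{-1},v_2]_{\A,\C}\,h_J^* .
\end{equation}
Theorem \ref{main2}(i) follows from Theorem \ref{main1}, formula \eqref{dim}, and the equality $l(v_1\omega^{-1})=|\Phi^+|-|\Phi_J^+|-l(v_1)$.

\begin{lemma}\label{saturate}
Let $Y\subset\ol G$ be closed and $\BB$-stable. If $[I,u_1,u_2]_\A$ meets $R_\A Y$, then it is contained in $R_\A Y$, and $(xu_1,a(x)u_2)h_I\in Y$ for some $x\in W_{A_1}$.
\end{lemma}

\begin{proof}
The set $Z=\{g\in G\times G\mid g\BB h_I^*\subset Y\}$ is closed, and $\BB Z\BB=Z$. Theorem \ref{main1}, with $\BB$ in the role of $R_\A$, shows that every $\BB$-orbit in $\Ocal_I$ has the form $\BB w\BB h_I^*$. Hence $Zh_I^*=Y\cap\Ocal_I$. Now apply $(*)$ and \eqref{transfer}, noting that each $(y,c(y))$ has a representative which fixes $h_I^*$.
\end{proof}

\subsection{Limits in the big cell}
From now on fix $J$, $v_1\in W^J$ and $v_2\in W$, and let
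\[
Y=\ol{\BB(v_1,v_2)h_J}.
\]
Fix a regular dominant cocharacter $\mu$ of $T$. All limits are taken as $t\to0$. By (A2), if $(w_1,w_2)h_\emptyset\in Y$, then also $(y_1,y_2)h_\emptyset\in Y$ whenever $y_1\ge w_1$ and $y_2\le w_2$.

Suppose that $(w_1,w_2)h_\emptyset\in Y$. By (A7), $(\dw_1,\dw_2)\Omega$ is an open neighborhood of this point, so it meets the dense $\BB$-orbit of $Y$. Absorbing torus factors into $\BB$, we find that
\begin{equation}\label{chart}
(\dw_1n,\dw_2n^-)h_J\in\BB(v_1,v_2)h_J\qquad\text{for some }n\in U,\ n^-\in U^- .
\end{equation}

\begin{lemma}\label{fixed}
The point $(w_1,w_2)h_\emptyset$ lies in $Y$ if and only if $w_1\ge v_1z$ and $w_2\le v_2z$ for some $z\in W_J$.
\end{lemma}

\begin{proof}
For $z\in W_J$, the element $(\dot z,\dot z)$ fixes $h_J$. So $Y$ contains $(v_1z,v_2z)(\mu(t),e)h_J$ and its limit $(v_1z,v_2z)h_\emptyset$. This proves that the condition is sufficient.

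Conversely, \eqref{chart} gives $m\in M_J$ with $\dw_1n\in B\dv_1mU_J^-$ and $\dw_2n^-\in B\dv_2U_Jm$. Choose $z\in W_J$ with $m\in(B\cap M_J)\dot zB^-$. Since $v_1\in W^J$, the first relation gives $\dw_1n\in Bv_1zB^-$. So $w_1\ge v_1z$ by (A3) and (A2).

The second relation gives $\dw_2\in Bv_2BzB^-$, so $w_2=yz$ with $y\le v_2$ by (A2). Then $\dw_2\in\ol{Bv_2BzB}$, and by (A2) again $w_2\le v_2z_0$ for some $z_0\le z$. Finally $v_1z_0\le v_1z\le w_1$.
\end{proof}

\begin{lemma}\label{lift}
Let $I\subset J$, $u_1\in W^I$ and $u_2\in{}^{A_2}\!W$. If $x\in W_{A_1}$ is minimal such that $(xu_1,a(x)u_2)h_\emptyset\in Y$, then $(xu_1,a(x)u_2)h_I\in Y$.
\end{lemma}

\begin{proof}
Put $(w_1,w_2)=(xu_1,a(x)u_2)$. The set $Y_w=(\dw_1,\dw_2)^{-1}Y$ is closed and stable under $T\times T$. By \eqref{chart} it contains a point $(n,n^-)h_J$. Let $\lambda$ be a dominant cocharacter with centralizer $M_I$. Applying $(\lambda(t),e)$ and taking the limit, we get from (A7)
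\begin{equation}\label{limit}
(n_I,n^-)h_I\in Y_w\qquad\text{with }n_I\in U\cap M_I .
\end{equation}
The diagonal of $T$ fixes $h_I$. So applying $(e,\mu(t)^{-1})$ to \eqref{limit} and taking the limit gives $(n_I,e)h_\emptyset\in Y_w$.

Since $u_1\in W^I$, we have $\dw_1n_I\in BxBu_1B^-$. By (A2), $\dw_1n_I\in Bx_0u_1B^-$ for some $x_0\le x$. Thus $(x_0u_1,a(x)u_2)h_\emptyset\in Y$. As $u_2\in{}^{A_2}\!W$, we have $a(x_0)u_2\le a(x)u_2$. So $(x_0u_1,a(x_0)u_2)h_\emptyset\in Y$, and $x_0=x$ by minimality. Therefore
\[
\dw_1n_I\in Bw_1B^-=\dw_1(U\cap\Ad_{\dw_1}^{-1}U)B^- .
\]
Since $U\cap B^-=\{e\}$, it follows that $\dw_1n_I\in U\dw_1$. As $Y$ is $\BB$-stable, \eqref{limit} now gives $(e,n^-)h_I\in Y_w$. Applying $(\mu(t),\mu(t))^{-1}$ and taking the limit, we get $h_I\in Y_w$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(ii)}
By (A4), $\ol{[J,v_1,v_2]_\A}=R_\A Y$. Lemma \ref{saturate} shows that (a) implies (b).

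Assume (b). Then $I\subset J$ by (A7). The set $R_\A Y$ contains $(u_1,u_2)(\mu(t),e)h_I$ and its limit $(u_1,u_2)h_\emptyset$. So Lemma \ref{saturate} gives (c).

Assume (c). By Lemma \ref{saturate}, $(xu_1,a(x)u_2)h_\emptyset\in Y$ for some $x\in W_{A_1}$. Lemma \ref{fixed} gives (d).

Assume (d). By Lemmas \ref{fixed} and \ref{lift}, $(xu_1,a(x)u_2)h_I\in Y$ for some $x\in W_{A_1}$. The pair $(x,a(x))$ has a representative in $R_\A$, so $(u_1,u_2)h_I\in R_\A Y$. This is (a).\qed

\section{Appendix}

These are the external facts used above. None of them involves the pieces or the closures of $(B\times B)$-orbits in $\ol G$.

\subsection{Reductive groups and morphisms}
See \cite{Sp3} for general background.

\smallskip\noindent
(A1) \cite[4.4]{BT} If $Q$ is a parabolic subgroup of $G$ and $S\subset\Ga$, then $(Q\cap P_S)U_S$ is a parabolic subgroup contained in $P_S$, and its Lie algebra contains $\mathfrak q\cap\pp_S$. If $Q\supset T$, its roots in $\Phi_S$ are exactly the roots of $Q$ in $\Phi_S$.

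\smallskip\noindent
(A2) We have $\ol{BwB}=\bigcup_{y\le w}ByB$ and $\ol{BwB^-}=\bigcup_{y\ge w}ByB^-$. Also
\[
BxBwB\subset\bigcup_{y\le w}BxyB,\qquad BxBwB^-\subset\bigcup_{y\le x}BywB^- ,
\]
and $BxBwB=BxwB$ if $l(xw)=l(x)+l(w)$. The first inclusion follows from the axioms of a Tits system. The second is its mirror image, multiplied on the right by $\dw_0$.

\smallskip\noindent
(A3) A closed $(T\times T)$-stable subset of $G$ which contains $\dx u\dw$, with $u\in U$, contains $\dx\dw$. Indeed, it contains $\dx\mu(t)u\mu(t)^{-1}\dw$ for a regular dominant $\mu$, and we let $t\to0$.

\smallskip\noindent
(A4) Let an algebraic group $H$ act on a variety $V$. Let $Z\subset V$ be closed and stable under a closed subgroup $H_0$ with $H/H_0$ projective. Then $H\times^{H_0}Z$ is closed in $H/H_0\times V$. So its projection to $V$ is proper, and $H\cdot Z$ is closed.

\smallskip\noindent
(A5) A proper bijective morphism of varieties with everywhere injective differential is an isomorphism. Indeed, it is a proper monomorphism, hence a closed immersion \cite[18.12.6]{EGA}.

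\smallskip\noindent
(A6) \cite[9.6.2]{Sp3} An automorphism of an adjoint semisimple group which preserves $T$ and each simple root subgroup is conjugation by an element of $T$.

\subsection{The local structure of $\ol G$}
See \cite{DS}, \cite[\S6.1]{BK} and \cite[\S5]{HT}; the sign conventions vary.

\smallskip\noindent
(A7) We have $\Ocal_J\cong(G\times G)/R_J^-$ and $\ol{\Ocal_J}=\bigcup_{I\subset J}\Ocal_I$. The big cell
\[
\Omega=\bigcup_{J\subset\Ga}(B\times B^-)h_J
\]
is open in $\ol G$. The closure of $T$ in $\Omega$ is $\mathbb A^\Ga$, with the simple roots as coordinates, and $h_J$ is the point with coordinates $1$ on $J$ and $0$ elsewhere. In particular, if $I\subset J$ and $\lambda$ is a dominant cocharacter with centralizer $M_I$, then $\lim_{t\to0}(\lambda(t),e)h_J=h_I$.

\end{document}
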